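\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
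\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sP}{\mathscr P}
\newcommand{\sS}{\mathscr S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\pal}{\mathrm{pal}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Palettes and uniform Tur\'an densities at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypergraph, uniform Tur\'an density, palette, spreadable array}

\begin{abstract}
For $0\le j\le k-2$, the $j$-uniform Tur\'an density $\pi_j(\cF)$ measures how dense an $\cF$-free $k$-graph can be on the cliques of every $j$-graph. Lin, Sun, Wang and Zhou proved that palettes determine $\pi_{k-2}$, and asked whether multi-level palettes determine $\pi_j$. We prove that they do, for all $k$, all $j$ and all families $\cF$. Palettes with $s$ colors on each level approximate $\pi_j(\cF)$ to within $O_k(1/s)$, and this order is optimal.

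We then consider all the densities $\pi_{\sS}$ of Reiher, R\"odl and Schacht, where $\sS$ is a complex on $[k]$. We show that the minimum $\sS$-degrees of finite palettes determine $\pi_{\sS}$ if and only if any two sets in the lowest incomplete layer of $\sS$ have the same union. In particular, palettes determine the cherry Tur\'an density of $3$-graphs, while the analogous statement for some densities of $4$-graphs is false. If repeated colors are disregarded in the degree condition, then palettes determine $\pi_{\sS}$ for every $\sS$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H=(V,E)$ is a finite set $V$ together with a family $E\subseteq\binom Vk$ of edges. Throughout, $k\ge3$ and $\cF$ is a possibly infinite family of $k$-graphs, each with at least one edge. The \emph{Tur\'an density} $\pi(\cF)$ is the limit, as $n\to\infty$, of the largest edge density of an $\cF$-free $k$-graph on $n$ vertices. It is unknown even for the tetrahedron $K_4^{(3)}$.

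\subsection{Uniformly dense hypergraphs and palettes}

Erd\H{o}s and S\'os~\cite{ES} proposed to restrict the problem to hosts that are dense on all large vertex sets. Reiher, R\"odl and Schacht~\cite{RRS} placed this condition in a hierarchy. For a $j$-graph $G$, let $\cK_k(G)$ be the family of its $k$-vertex cliques.

\begin{definition}
Let $0\le j\le k-2$. A $k$-graph $H=(V,E)$ is \emph{$(d,\mu,j)$-dense} if
\[
|\cK_k(G)\cap E|\ge d|\cK_k(G)|-\mu|V|^k
\]
for every $j$-graph $G$ on $V$. We write $\pi_j(\cF)$ for the supremum of those $d\in[0,1]$ such that, for every $\mu>0$, there are arbitrarily large $\cF$-free $(d,\mu,j)$-dense $k$-graphs.
\end{definition}

Thus $\pi_0=\pi$, and $\pi_1$ is the density of Erd\H{o}s and S\'os. Lower bounds come from random colorings, as in a construction of R\"odl~\cite{Rodl}, which Reiher~\cite{Reiher} abstracted into the notion of a palette. We use the multi-level version of Lin, Sun, Wang and Zhou~\cite{LSWZ}. Put $\cQ_j=\{S\subseteq[k]:j<|S|<k\}$. For an ordered $k$-set $e=\{v_1<\dots<v_k\}$ and $S\subseteq[k]$, let $e(S)=\{v_i:i\in S\}$.

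\begin{definition}
A \emph{$(k,j)$-palette} $\sP$ consists of disjoint nonempty finite color sets $\cC_{j+1},\dots,\cC_{k-1}$ and a set of \emph{admissible} patterns. Here a \emph{coloring} of a family of sets gives each of its $i$-sets a color from $\cC_i$, and a \emph{pattern} is a coloring of $\cQ_j$. The \emph{density} $d(\sP)$ is the proportion of patterns that are admissible.

A $k$-graph $F$ is \emph{$\sP$-colorable} if there are a linear order on $V(F)$ and a coloring $\varphi$ of the subsets of $V(F)$ of sizes $j+1,\dots,k-1$ such that $(\varphi(e(S)))_{S\in\cQ_j}$ is admissible for every edge $e$. We say that $\sP$ \emph{avoids} $\cF$ if no member of $\cF$ is $\sP$-colorable. Let $\pi^{\pal}_{k,j}(\cF)$ be the supremum of $d(\sP)$ over the $(k,j)$-palettes avoiding $\cF$.
\end{definition}

Lamaison~\cite{Lam} proved that $\pi_1(F)=\pi^{\pal}_{3,1}(F)$ for every $3$-graph $F$. Much progress followed, including the solution of the Erd\H{o}s--S\'os problem for the tetrahedron~\cite{KKLLSW,Bucic}. Lin, Sun, Wang and Zhou~\cite[Theorem~1.4]{LSWZ} extended the equality to $j=k-2$, for all $k$ and all families. They asked for which $k$, $j$ and $\cF$ it remains true~\cite[Problem~7.3]{LSWZ}. For $1\le j<k-2$ several layers of a regular partition interact, and their contraction argument does not apply. In this range, Lamaison~\cite{Lam2} found explicit values of $\pi_1$, and Li and Liu~\cite{LL2} studied the $k$-graphs with $\pi_j(F)=0$.

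\subsection{Our results}

Our first theorem answers the problem of~\cite{LSWZ} in all cases.

\begin{theorem}\label{thm:levels}
For all $0\le j\le k-2$ and every family $\cF$ of $k$-graphs,
\[
\pi_j(\cF)=\pi^{\pal}_{k,j}(\cF).
\]
Moreover, for every $s\ge1$, some $(k,j)$-palette with $s$ colors on each level avoids $\cF$ and has density at least $\pi_j(\cF)-4^k/s$.
\end{theorem}

For finite $\cF$, a finite search therefore computes $\pi_j(\cF)$ to any given accuracy. The order $1/s$ of the error cannot be improved; see Remark~\ref{rem:sharp}.

The densities $\pi_j$ are the symmetric members of a larger family, also defined in~\cite{RRS}. A \emph{complex} is a nonempty family $\sS$ of subsets of $[k]$ that is closed under taking subsets. Its images under permutations of $[k]$ are its \emph{copies}. Let $j(\sS)$ be the largest $j$ with $\binom{[k]}j\subseteq\sS$. We always assume $j(\sS)\le k-2$, since otherwise the density below vanishes for every nonempty $\cF$ (see~\cite{RRS}).

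\begin{definition}
A $k$-graph $H=(V,E)$ is \emph{$(d,\mu,\sS)$-dense} if, for every choice of sets $G_S\subseteq V^S$ $(S\in\sS)$, the set
\[
\cK=\{\mathbf v\in V^k:\mathbf v|_S\in G_S\text{ for all }S\in\sS\}
\]
contains at least $d|\cK|-\mu|V|^k$ tuples whose entries form an edge. The density $\pi_{\sS}(\cF)$ is defined from this condition in the same way as $\pi_j(\cF)$.
\end{definition}

The matching palette parameter is a minimum degree. Let $j=j(\sS)$ and let $\sP$ be a $(k,j)$-palette. For a copy $\sS'$ of $\sS$ and a coloring $\bb$ of $\sS'\cap\cQ_j$, let $d(\sP\mid\bb)$ be the proportion of admissible patterns among those extending $\bb$. Set
\[
\delta_{\sS}(\sP)=\min_{\sS',\,\bb}d(\sP\mid\bb),
\qquad
\pi^{\pal}_{\sS}(\cF)=\sup\{\delta_{\sS}(\sP):\sP\text{ avoids }\cF\}.
\]

For $k=3$, the complexes generated by $\{1,2\},\{3\}$ and by $\{1,2\},\{2,3\}$ give the \emph{vertex-pair} and \emph{cherry} densities. In these cases $\delta_{\sS}$ is the minimum degree and the minimum codegree of the palette, respectively. Reiher~\cite[Section~3]{Reiher} suggested a connection to palettes for both. Lamaison~\cite{Lam} proved $\pi_{\sS}(F)=\pi^{\pal}_{\sS}(F)$ for the vertex-pair density and left the cherry density open. For the latter, Lin, Ma and Zhou~\cite{LMZ} showed that the two sides vanish for the same $3$-graphs.

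We determine exactly when equality holds. Call a family of sets a \emph{co-sunflower} if all pairs of distinct members have the same union. Every family with at most two members is a co-sunflower.

\begin{theorem}\label{thm:dichotomy}
Let $\sS$ be a complex on $[k]$, let $j=j(\sS)$, and let $\cA=\sS\cap\binom{[k]}{j+1}$.
\begin{enumerate}
\item If $\cA$ is a co-sunflower, then $\pi_{\sS}(\cF)=\pi^{\pal}_{\sS}(\cF)$ for every family $\cF$.
\item Otherwise, for every $\eps>0$ there is a single $k$-graph $F$ with
\[
\pi_{\sS}(F)\ge1-\eps\qquad\text{and}\qquad\pi^{\pal}_{\sS}(F)\le1-\kappa,
\]
where $\kappa>0$ depends only on $k$.
\end{enumerate}
\end{theorem}

\begin{corollary}
We have $\pi_{\sS}=\pi^{\pal}_{\sS}$ whenever $k=3$, and whenever $j(\sS)=k-2$. In particular, the cherry Tur\'an density of any family of $3$-graphs is the supremum of the minimum codegrees of the palettes avoiding it.
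\end{corollary}

As another example, let $\sS$ consist of all subsets of $[t]$, where $t<k$. This asks that almost all $t$-sets have large degree. Here $\pi_{\sS}=\pi^{\pal}_{\sS}$ holds for all families if and only if $t\le2$.

Our last result shows that repeated colors are the only obstruction. Define $\delta^*_{\sS}(\sP)$ like $\delta_{\sS}(\sP)$, with the minimum restricted to injective colorings $\bb$.

\begin{theorem}\label{thm:all}
For every complex $\sS$ on $[k]$ and every family $\cF$ of $k$-graphs,
\[
\pi_{\sS}(\cF)=\lim_{s\to\infty}\ \max_{\sP}\ \delta^*_{\sS}(\sP),
\]
where $\sP$ ranges over the $(k,j(\sS))$-palettes that avoid $\cF$ and have $s$ colors on each level.
\end{theorem}

\subsection{Notation}
We write $\N=\{1,2,\dots\}$ and identify $\T=\R/\mathbb Z$ with $[0,1)$, equipped with Lebesgue measure. For finite sets of integers, $P\sqsubseteq S$ means that $P$ is an initial segment of $S$. The \emph{lexicographic order} compares increasing enumerations, and puts a set after its proper initial segments. When a complex $\sS$ is given, we write $j=j(\sS)$ and $\cQ=\cQ_j$.

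\subsection{Organization}
Section~\ref{sec:rep} proves a representation lemma for iterated limits, which takes the place of hypergraph regularity and of the contraction argument. In Section~\ref{sec:meas} we use it to describe every $\pi_{\sS}$ by measurable palettes, and deduce Theorem~\ref{thm:levels}. Theorems~\ref{thm:dichotomy}(i) and~\ref{thm:all} are proved in Section~\ref{sec:repeat}, and Theorem~\ref{thm:dichotomy}(ii) in Section~\ref{sec:fail}. We end with two problems.

\section{A representation lemma}\label{sec:rep}

The lemma of this section is a relative of the theorems of Aldous~\cite{Aldous} and Hoover~\cite{Hoover} on exchangeable arrays and of Kallenberg~\cite{Kal} on spreadable arrays. We need a representation in which certain variables are absent. Coregliano and Towsner~\cite{CT} proved a result of that kind for quasirandom exchangeable arrays. We give a direct proof of our version, using ultralimits as in Elek and Szegedy~\cite{ESz} and the box norms of Gowers~\cite{Gowers}; see also Towsner~\cite{Tow}.

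Fix a non-principal ultrafilter $\mathcal U$ on $\N$. Let $I=\{u_1<\dots<u_m\}$ and $J$ be disjoint finite linearly ordered sets. We consider bounded real functions of variables $n\in\N$, $t_u\in\N$ $(u\in I)$ and $\xi_a\in\T$ $(a\in J)$, always Borel in $\xi$. Define
\[
\Lambda(f)=\lim_{n\to\mathcal U}\ \lim_{t_{u_1}\to\mathcal U}\cdots\lim_{t_{u_m}\to\mathcal U}\int f\,d\xi .
\]
Thus later variables tend to infinity first. The functional $\Lambda$ is linear and positive. It is unchanged if we add unused variables or rename the variables in an order-preserving way.

A \emph{place} is a set $\alpha\subseteq I\cup J$, and its \emph{shape} is $(|\alpha\cap I|,|\alpha\cap J|)$. A \emph{function on $\alpha$} depends only on $n$ and the variables indexed by $\alpha$. For every place $\beta$ \emph{that meets $J$}, let $\eta_\beta$ be uniform in $\T$, all these variables being independent. A \emph{kernel on $\alpha$} is a Borel $\{0,1\}$-valued function of the $\eta_\beta$ with $\beta\subseteq\alpha$.

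Two places of the same shape, possibly for different $I$ and $J$, are identified by the order-preserving bijections between their two parts. So a function or kernel $h$ can be moved to any place $\alpha$ of the same shape, and we denote the result by $h[\alpha]$.

\begin{lemma}[Representation lemma]\label{lem:rep}
Let $h_1,\dots,h_r$ be $\{0,1\}$-valued functions, each on some place. There are kernels $g_1,\dots,g_r$ of the same shapes such that the following hold for all $I$ and $J$.
\begin{enumerate}
\item For all indices $i_1,\dots,i_p$ and places $\alpha_1,\dots,\alpha_p$ of the corresponding shapes,
\[
\E\bigl(g_{i_1}[\alpha_1]\cdots g_{i_p}[\alpha_p]\bigr)=\Lambda\bigl(h_{i_1}[\alpha_1]\cdots h_{i_p}[\alpha_p]\bigr).
\]
\item Let $\cD$ be a family of places closed under taking subsets. Suppose that
\[
\Lambda\Bigl((h_i[\alpha]-d)\prod_{\beta\in\cD}w_\beta\Bigr)\ge0
\]
whenever each $w_\beta$ is a $\{0,1\}$-valued function on $\beta$. Then $\E(g_i[\alpha]\mid\eta_\beta:\beta\in\cD)\ge d$ almost surely.
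\end{enumerate}
\end{lemma}

The main step is to show that correlation with arbitrary variables can be detected inside a place.

\begin{lemma}\label{lem:box}
Let $f$ be a finite-valued function on a nonempty place $\alpha$, with $|f|\le1$. There are finite-valued functions $w_z$ on $\alpha\setminus\{z\}$ $(z\in\alpha)$, with $|w_z|\le1$ and depending only on $f$, such that
\[
\Bigl|\Lambda\Bigl(f\prod_{z\in\alpha}v_z\Bigr)\Bigr|^{2^{|\alpha|}}\le\Lambda\Bigl(f\prod_{z\in\alpha}w_z\Bigr)
\]
whenever $|v_z|\le1$ and $v_z$ does not depend on the variable indexed by $z$. The $v_z$ may involve variables outside $\alpha$.
\end{lemma}

\begin{proof}
Let $U=\alpha\cap I$ and $A=\alpha\cap J$, and name the elements of $U$ as $1,\dots,p$ in order. Introduce a twin $t'_u$ or $\xi'_a$ immediately before each variable of $\alpha$. For $\omega\subseteq\alpha$, let $f_\omega$ be $f$ with the variables in $\omega$ replaced by their twins. Put $b=\Lambda(\prod_{\omega\subseteq\alpha}f_\omega)$.

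We first bound the left-hand side by $b$. Replace each $t_u$ with $u\in U$ by $L$ consecutive variables $t_u^1,\dots,t_u^L$, and average $f\prod v_z$ over the $L^p$ ways of using one variable from each group. This does not change its value under $\Lambda$. Fix $n$, all integer variables, and the $\xi_a$ with $a\notin A$. Apply the Cauchy--Schwarz inequality once in each coordinate of the probability space $[L]^U\times\T^A$. This gives the usual box inequality
\[
\Bigl|\E\, f\prod_zv_z\Bigr|^{2^{|\alpha|}}\le\E\prod_{\omega\subseteq\alpha}f_\omega,
\]
where on the right each coordinate is sampled twice independently. The right-hand side involves only integer variables, so we may pass to the iterated limit. Each choice in which the two samples from $[L]$ differ for every $u\in U$ contributes $b$, because $\prod f_\omega$ is unchanged when a variable is exchanged with its twin. The other choices have proportion at most $p/L$. Letting $L\to\infty$ gives the bound.

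It remains to eliminate the twins. Write
\[
\Phi(n,t'_1,t_1,\dots,t'_p,t_p)=\int\prod_\omega f_\omega\,d\xi\,d\xi'.
\]
Let $\Phi_m$ be the function of the first $m$ arguments obtained by taking the iterated limit in the others, so that $\Phi_0=b$. For each $x\in\N$, choose $\phi(x)\in\N$ with
\[
|\Phi_{m+1}(y,\phi(x))-\Phi_m(y)|\le1/x\qquad\text{for all }m\le2p\text{ and }y\in[x]^m.
\]
This is possible because each of these finitely many conditions holds on a set in $\mathcal U$. Put $t_0=n$, substitute $t'_u=\phi(t_{u-1})$, and let $y_u=(t_0,t'_1,t_1,\dots,t'_u,t_u)$. For $0\le u<p$ and fixed $t_0,\dots,t_{u-1}$,
\[
\lim_{t_{u+1}\to\mathcal U}\Phi_{2u+3}(y_{u+1})=\Phi_{2u+2}(y_u,\phi(t_u))=\Phi_{2u+1}(y_u)+o(1)\qquad(t_u\to\infty).
\]
Hence the iterated limit of $\Phi(y_p)$ in $t_0,\dots,t_p$ is still $b$. Next, for each $(t_0,\dots,t_p)$, fix a value of $\xi'$ for which $\int\prod f_\omega\,d\xi\ge\Phi(y_p)$. After these substitutions each $f_\omega$ is a function on $\alpha$, we have $f_\emptyset=f$, and $\Lambda(\prod f_\omega)\ge b$.

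Let $\omega\ne\emptyset$. If $\omega$ contains some $a\in A$, then $f_\omega$ does not depend on $\xi_a$. Otherwise $f_\omega$ does not involve $\xi'$. For $u=\max\omega$ it then uses neither $t_u$ nor $t'_{u+1}$, so it does not depend on $t_u$. Grouping the factors $f_\omega$ by a variable that they omit gives the functions $w_z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Given a countable set $\cH$ of $\{0,1\}$-valued functions of various shapes, call $f$ \emph{simple on $\alpha$} if it is a function of finitely many $h[\beta]$, with $h\in\cH$ and $\beta\subseteq\alpha$, taking rational values in $[-1,1]$. Start from $\{h_1,\dots,h_r\}$. For every simple $f$, add the indicators of the level sets of the functions $w_z$ from Lemma~\ref{lem:box}. Repeating this countably often, we obtain a countable set $\cH$ closed under this operation.

Fix $I$ and $J$. The functional $\Lambda$ assigns consistent joint distributions to all finite collections of functions $h[\alpha]$ with $h\in\cH$. By Kolmogorov's theorem there are $\{0,1\}$-valued random variables $Y_{h,\alpha}$ with these distributions. Let $Y_\alpha=(Y_{h,\alpha})_h$ and $Y_{<\alpha}=(Y_\beta)_{\beta\subsetneq\alpha}$. The law of $(Y_{<\alpha},Y_\alpha)$ depends only on the shape of $\alpha$. If $\alpha\cap J=\emptyset$, then $\Lambda(h[\alpha])\in\{0,1\}$ for all $h$, so $Y_\alpha$ is almost surely constant.

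We claim that, for $\alpha\neq\emptyset$,
\begin{equation}\label{eq:indep}
Y_\alpha\text{ is conditionally independent of }(Y_\beta)_{\beta\not\supseteq\alpha}\text{ given }Y_{<\alpha}.
\end{equation}
Let $y$ be the indicator of an event determined by $Y_\alpha$, and put $f_0=y-\E(y\mid Y_{<\alpha})$. Given $\eps>0$, choose a simple function $f$ on $\alpha$ that, read as a function of the $Y_{h,\beta}$, is within $\eps$ of $f_0$ in $L^1$. By closure, its functions $w_z$ can be read as functions of $Y_{<\alpha}$. As $f_0$ is orthogonal to all such functions, $\Lambda(f\prod w_z)\le\eps$. Now let $v$ be the indicator that finitely many $Y_{h,\beta}$ with $\beta\not\supseteq\alpha$ take prescribed values. It has the form $\prod_{z\in\alpha}v_z$ required in Lemma~\ref{lem:box}, so $|\E(f_0v)|\le\eps+\eps^{2^{-|\alpha|}}$. Thus $\E(f_0v)=0$, and~\eqref{eq:indep} follows.

For each shape of a place $\alpha$ meeting $J$, realize the conditional law of $Y_\alpha$ given $Y_{<\alpha}$ as a Borel function of $Y_{<\alpha}$ and an independent uniform variable. Using $\eta_\alpha$ as this variable, define $Y'_\alpha$ recursively from $Y'_{<\alpha}$. For the other places, let $Y'_\alpha$ be the constant above. When the places are listed by size, no place is contained in an earlier one. Hence~\eqref{eq:indep} shows that $Y'$ and $Y$ have the same law. Setting $g_i[\alpha]=Y'_{h_i,\alpha}$ defines kernels that do not depend on $I$ and $J$ and satisfy~(i).

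For (ii), let $Y'_{\cD}=(Y'_\beta)_{\beta\in\cD}$. By hypothesis, $g_i[\alpha]-d$ has nonnegative integral over every cylinder event of $Y'_{\cD}$. So $\E(g_i[\alpha]\mid Y'_{\cD})\ge d$. By the recursion, $Y'_{\cD}$ is a function of $(\eta_\beta)_{\beta\in\cD}$, and $g_i[\alpha]$ is a function of $Y'_{\cD}$ and $(\eta_\beta)_{\beta\notin\cD}$. Conditioning on $(\eta_\beta)_{\beta\in\cD}$ therefore gives the same conditional expectation.
\end{proof}

\section{Reducing uniform Tur\'an densities to palettes}\label{sec:meas}

\subsection{Measurable palettes}
Fix a complex $\sS$. A \emph{measurable palette} is a Borel function $W:\T^{\cQ}\to\{0,1\}$. Choose independent uniform $x_S\in\T$ for the sets $S\subseteq[m]$ with $j<|S|<k$, and write $\mathbf x_e=(x_{e(S)})_{S\in\cQ}$. Let $\HH(m,W)$ be the random $k$-graph on $[m]$ whose edges are the $k$-sets $e$ with $W(\mathbf x_e)=1$. We say that $W$ \emph{avoids} $\cF$ if $\HH(m,W)$ is almost surely $\cF$-free for every $m$.

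For a copy $\sS'$ of $\sS$, let $W_{\sS'}$ be obtained from $W$ by integrating out the coordinates in $\cQ\setminus\sS'$. We call $W$ \emph{$(d,\sS)$-dense} if $W_{\sS'}\ge d$ almost everywhere for every copy $\sS'$. A finite palette $\sP$ defines a step function $W$, by splitting $\T$ into $|\cC_i|$ equal intervals on level $i$. This function is $(\delta_{\sS}(\sP),\sS)$-dense, and it avoids $\cF$ if $\sP$ does.

\begin{theorem}\label{thm:meas}
The density $\pi_{\sS}(\cF)$ is the largest $d$ for which some $(d,\sS)$-dense measurable palette avoids $\cF$. In particular, $\pi^{\pal}_{\sS}(\cF)\le\pi_{\sS}(\cF)$.
\end{theorem}

The lower bound on $\pi_{\sS}(\cF)$ follows from the next lemma.

\begin{lemma}\label{lem:lower}
Let $\mu>0$, and suppose that $\{W_{\sS'}<d\}$ has measure at most $\mu$ for every copy $\sS'$ of $\sS$. Then, for large $m$, the $k$-graph $\HH(m,W)$ is $(d,2\mu,\sS)$-dense with positive probability.
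\end{lemma}

\begin{proof}
Sort the $k$-tuples with distinct entries by their order type. For each type, membership in $\cK$ is expressed by a product $\prod_{S\in\sS'}u_S(e(S))$, where $e$ is the set of entries, $\sS'$ is a copy of $\sS$, and the $u_S$ take values in $\{0,1\}$. It suffices to prove
\begin{equation}\label{eq:disc}
\E\max_{(u_S)}\Bigl|\sum_{e}(W-W_{\sS'})(\mathbf x_e)\prod_{S\in\sS'}u_S(e(S))\Bigr|=o(m^k).
\end{equation}
Indeed, the largest amount by which the number of edge tuples in a set $\cK$ falls short of $d|\cK|$ then has expectation at most $(\mu+o(1))m^k$.

The Fourier series of $W-W_{\sS'}$ contains only characters $\prod_R\exp(2\pi\mathrm i\,n_Rx_R)$ with $n_R\ne0$ for some $R\notin\sS'$. By approximation in $L^2$, we may replace $W-W_{\sS'}$ in~\eqref{eq:disc} by one such character. Choose $R\notin\sS'$ with $n_R\neq0$ and with $p=|R|\ge1$ maximal. Fix the vertices $e([k]\setminus R)$. Then $X=e(R)$ ranges over the increasing $p$-tuples in a product of intervals. Every factor other than $\exp(2\pi\mathrm i\,n_Rx_X)$ ignores some entry of $X$, since $\sS'$ is closed under subsets and $R$ is maximal. So the sum has the form
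\[
\sum_X\exp(2\pi\mathrm i\,n_Rx_X)\,f_1(X)\cdots f_p(X),
\]
where $|f_i|\le1$ and $f_i$ ignores the $i$-th entry. There are at most $m^{2p}2^{pm^{p-1}}=\exp(o(m^p))$ choices of the intervals and of $\{0,1\}$-valued $f_i$. By Hoeffding's inequality, with probability $1-o(1)$ all the resulting sums are $o(m^p)$. Multilinearity extends this to all complex $f_i$ with $|f_i|\le1$. Summing over the fixed vertices gives~\eqref{eq:disc}.
\end{proof}

For the converse, we take a limit of the hosts, fix the variables on the levels up to $j$, and take a second limit. Fixing the low levels and passing to a spreadable limit is also a step in the work of Li and Liu~\cite{LL2}. Lemma~\ref{lem:rep} guarantees that no variables on those levels reappear.

\begin{proof}[Proof of Theorem~\ref{thm:meas}]
Let $d=\pi_{\sS}(\cF)$. By Lemma~\ref{lem:lower}, it remains to construct a $(d,\sS)$-dense measurable palette avoiding $\cF$. For each $n$, take an $\cF$-free $(d,1/n,\sS)$-dense $k$-graph $H_n$ on $\{0,\dots,N_n-1\}$, where $N_n\ge n$. Below, $F$ is any copy of a member of $\cF$ with vertices in $[m]$, and $\sS'$ is any copy of $\sS$.

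\smallskip\noindent\textbf{Step 1: a limit of the hosts.}
Let $h(n,\xi_1,\dots,\xi_k)$ indicate that the vertices $\lfloor N_n\xi_i\rfloor$ form an edge of $H_n$. Lemma~\ref{lem:rep}, with $I=\emptyset$ and $J=[m]$, gives a kernel $g$ with one variable for each nonempty subset of $[k]$. As $H_n$ is $\cF$-free, $\int\prod_{e\in E(F)}h[e]\,d\xi\le m^2/N_n$. Fixing the fractional parts of the $N_n\xi_i$ turns $\{0,1\}$-valued functions $w_S$ on the places $S\in\sS'$ into subsets of $V(H_n)^S$. Hence $\int(h-d)\prod_{S\in\sS'}w_S\,d\xi\ge-1/n$. We conclude that
\begin{equation}\label{eq:step1}
\prod_{e\in E(F)}g[e]=0\quad\text{and}\quad\E(g\mid\eta_S:S\in\sS')\ge d\qquad\text{almost surely.}
\end{equation}

\smallskip\noindent\textbf{Step 2: removing the low levels.}
Choose independent uniform $y_S\in\T$ for all $S\subseteq\N$ with $1\le|S|\le j$. For $t_1<\dots<t_k$, define
\[
h'(t,\xi)=g\bigl((y_{\{t_i:\,i\in S\}})_{1\le|S|\le j},\ (\xi_S)_{|S|>j}\bigr),
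\]
where $S$ ranges over subsets of $[k]$, and put $h'=0$ for other $t$. Take $I=[m]$, and let $J=\{S\subseteq[m]:j<|S|\le k\}$ be ordered lexicographically. For $T\subseteq[m]$, let $\alpha(T)=T\cup\{S\in J:S\subseteq T\}$. Then $h'$ is a function on $\alpha([k])$.

Every set of size at most $j$ belongs to $\sS'$. By~\eqref{eq:step1} and Fubini's theorem, we can therefore fix the $y_S$ so that the countably many statements
\[
\prod_{e\in E(F)}h'[\alpha(e)]=0\quad\text{and}\quad\E(h'\mid\xi_S:S\in\sS')\ge d\qquad\text{for almost all }\xi
\]
hold for all $F$, all $\sS'$ and all increasing $t$. Only increasing $t$ matter for $\Lambda$. Let $g'$ be the kernel that Lemma~\ref{lem:rep} assigns to $h'$. Then, almost surely,
\begin{equation}\label{eq:step2}
\prod_{e\in E(F)}g'[\alpha(e)]=0\quad\text{and}\quad\E\bigl(g'\mid\eta_\beta:\beta\subseteq\alpha(T)\text{ for some }T\in\sS'\bigr)\ge d.
\end{equation}

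Define the \emph{support} of a place $\beta$ as the least $T$ with $\beta\subseteq\alpha(T)$. If $\beta$ meets $J$, its support has more than $j$ elements. Encode all $\eta_\beta$ with support $T$ in one uniform variable $x_T$, using a measure isomorphism that depends only on $|T|$. In this way $g'[\alpha(e)]=W'((x_{e(S)})_{|S|>j})$ for a fixed Borel function $W'$.

Finally, let $W$ be the indicator that $\int W'\,dx_{[k]}>0$. The variable $x_e$ occurs only in the factor belonging to $e$, so~\eqref{eq:step2} implies that $W$ avoids $\cF$. Since $W\ge\int W'\,dx_{[k]}$, it also implies that $W$ is $(d,\sS)$-dense.
\end{proof}

\subsection{Sampling the colors}
We pass to finite palettes through density points, a device used by Elek and Szegedy~\cite{ESz} to prove the removal lemma.

\begin{lemma}\label{lem:points}
Let $\Gamma$ be a finite set of labels, and let $g_i:\T^{\Gamma_i}\to\{0,1\}$ be finitely many Borel functions with $\Gamma_i\subseteq\Gamma$. Almost every $\theta\in\T^\Gamma$ has the following property. Take finitely many independent uniform variables, each carrying a label. Take finitely many events of the form $\{g_i=1\}$, where $g_i(\theta|_{\Gamma_i})=1$ and, for each $\gamma\in\Gamma_i$, the $\gamma$-th argument is one of the variables labeled $\gamma$. Then these events hold simultaneously with positive probability.
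\end{lemma}

\begin{proof}
For almost every $\theta$, the point $\theta|_{\Gamma_i}$ is a Lebesgue density point of $\{g_i=1\}$ whenever it belongs to this set. Condition each variable labeled $\gamma$ to lie within distance $\rho$ of $\theta_\gamma$. The conditional probability of each event tends to $1$ as $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Let $\sS$ consist of all subsets of $[k]$ of size at most $j$, so that $\delta_{\sS}(\sP)=d(\sP)$. We have $\pi_j(\cF)=\pi_{\sS}(\cF)$. This is immediate for $j=0$, and for $j\ge1$ it is~\cite[Propositions~2.4 and~2.5]{RRS}. Those statements concern one forbidden graph, but their proofs show that a host satisfying either condition has a linear-sized induced subgraph satisfying the other, with a suitable change of $\mu$. So they apply to families. Theorem~\ref{thm:meas} now gives $\pi^{\pal}_{k,j}(\cF)\le\pi_j(\cF)$, and a measurable palette $W$ avoiding $\cF$ with $\int W\ge\pi_j(\cF)$.

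Take $s$ colors on each level, and choose an independent uniform $\theta_c\in\T$ for each color $c$. Declare a pattern $\ba=(a_S)_{S\in\cQ}$ admissible if it is injective and $W((\theta_{a_S})_S)=1$. Apply Lemma~\ref{lem:points} with the colors as labels. Almost surely, every $k$-graph colorable by this palette appears in some $\HH(m,W)$ with positive probability, so the palette avoids $\cF$. The non-injective patterns have proportion at most $|\cQ|^2/s\le4^k/s$. Hence the expected density is at least $\pi_j(\cF)-4^k/s$.
\end{proof}

\begin{remark}\label{rem:sharp}
The error $4^k/s$ cannot be replaced by anything smaller than $1/s$. Let $F_r$ consist of a $j$-set $K$, further vertices $u_1,\dots,u_{r+1}$, and, for each $a<b$, an edge made of $K\cup\{u_a,u_b\}$ and $k-j-2$ new vertices. Consider the palette with $r$ colors on level $j+1$ whose admissible patterns are those injective on that level. It avoids $F_r$, so $\pi_j(F_r)\to1$ as $r\to\infty$. On the other hand, any admissible pattern giving $[j+1]$ and $[j]\cup\{j+2\}$ the same color suffices to color $F_r$: order $K$ first and the $u_a$ next. Thus a palette with $s$ colors on each level that avoids $F_r$ has density at most $1-1/s$.
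\end{remark}

\section{Palettes with repeated colors}\label{sec:repeat}

Sampling says nothing about patterns with a repeated color, since these correspond to a null set of arguments of $W$. To treat them, we represent a color by a tree of nearby points, at rapidly decreasing scales. A related way of trading one repeated color for many distinct ones appears in the ladder palettes of Li and Liu~\cite{LL1}.

Call a coloring \emph{tame} if the sets whose color is used more than once form a co-sunflower.

\begin{lemma}\label{lem:tame}
Let $W$ be a $(d,\sS)$-dense measurable palette avoiding $\cF$, and let $\eps>0$. For every large $s$, there is a $(k,j)$-palette $\sP$ with $s$ colors on each level that avoids $\cF$ and satisfies $d(\sP\mid\bb)\ge d-\eps$ for every copy $\sS'$ of $\sS$ and every tame coloring $\bb$ of $\sS'\cap\cQ$.
\end{lemma}

\begin{proof}
Fix color sets $\cC_{j+1},\dots,\cC_{k-1}$ of size $s$. Given $m\ge k$, a \emph{node} is a pair $(P,c)$ with $c\in\cC_i$, $P\subseteq[m]$ and $|P|\le i$. Order the nodes lexicographically by $P$, breaking ties by a fixed order on the colors. Let $I$ and $J$ be two copies of this ordered set, and define
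\[
x_P^c=\xi_{\emptyset,c}+\sum_{\emptyset\ne P'\sqsubseteq P}\frac{\xi_{P',c}}{t_{P',c}}\pmod1 .
\]
For fixed $t$, each $x_P^c$ is uniform in $\T$, and the families belonging to different colors are independent. Moreover, all the $x_P^c$ together have a bounded joint density, since each involves a new variable $\xi_{P,c}$.

Let $\ba$ be a tame pattern, and let $\cR$ be the family of sets whose color is repeated. If $\cR\neq\emptyset$, let $T$ be its union. The sets $T\setminus S$ with $S\in\cR$ are then nonempty and pairwise disjoint. Put
\[
S^\circ=\{v\in T:v<\min(T\setminus S)\}\quad(S\in\cR),\qquad S^\circ=S\quad(S\in\cQ\setminus\cR).
\]
For $S\in\cR$ the sets $S^\circ$ are distinct, and $S^\circ$ is the longest common initial segment of $S$ and $T$.

\begin{claim}\label{cl:cut}
For every $k$-set $e\subseteq[m]$,
\[
\Lambda\Bigl(\bigl|W\bigl((x^{a_S}_{e(S)})_{S\in\cQ}\bigr)-W\bigl((x^{a_S}_{e(S^\circ)})_{S\in\cQ}\bigr)\bigr|\Bigr)=0.
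\]
\end{claim}

\begin{proof}
We may assume $e=[k]$ and $\cR\neq\emptyset$. For every $t$, the arguments with $S\notin\cR$ are uniform and independent of each other and of the rest. So the integral depends only on the variables $t_{P,a_S}$ with $P\sqsubseteq S\in\cR$. Call such a node \emph{early} if $P\sqsubseteq T$, and \emph{late} otherwise. In a late node, the element following $S^\circ$ exceeds $\min(T\setminus S)$. Hence all late nodes come after all early nodes.

Fix the early $t$-variables. The vector $y=(x^{a_S}_{S^\circ})_S$ then has a fixed bounded density, as its entries belong to distinct nodes. The other vector is $y+\Delta$, where $\Delta$ involves only late nodes. Thus $\Delta$ is independent of $y$, and it tends to $0$ uniformly as the late $t$-variables tend to infinity. Since translation is continuous in $L^1(\T^{\cQ})$, the integral tends to $0$.
\end{proof}

Let $\alpha(\ba,e)$ be the place consisting of both copies of all nodes $(e(P),a_S)$ with $S\in\cQ$ and $P\sqsubseteq S^\circ$. Increasing maps preserve the order of nodes, so there is one function $h_{\ba}$ with
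\[
h_{\ba}[\alpha(\ba,e)]=W\bigl((x^{a_S}_{e(S^\circ)})_{S\in\cQ}\bigr)\qquad\text{for all }e.
\]
Apply Lemma~\ref{lem:rep} to all the $h_{\ba}$ at once, obtaining kernels $g_{\ba}$.

The \emph{label} of a place $\beta$ is obtained by listing the nodes of $\beta\cap I$ and of $\beta\cap J$ in increasing order, and replacing each node $(P,c)$ by $(|P|,c)$. In $\alpha(\ba,e)$, the sets occurring with a given color are initial segments of a single set. Therefore distinct subsets of $\alpha(\ba,e)$ have distinct labels. The identification of $\alpha(\ba,e)$ with $\alpha(\ba,e')$ preserves labels. So we may index the arguments of $g_{\ba}$ by labels.

Choose an independent uniform $\theta_\gamma\in\T$ for each label $\gamma$ that occurs. Let $\sP$ be the palette whose admissible patterns are the tame $\ba$ with $g_{\ba}(\theta)=1$.

\begin{claim}
Almost surely, $\sP$ avoids $\cF$.
\end{claim}

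\begin{proof}
Assume that $\theta$ satisfies Lemma~\ref{lem:points}. Let $F$ be a $k$-graph on $[m]$ with a $\sP$-coloring $\varphi$ in the natural order, and let $\ba(e)$ be the pattern of the edge $e$. Lemma~\ref{lem:points}, Lemma~\ref{lem:rep}(i) and Claim~\ref{cl:cut} give
\[
0<\E\prod_{e\in E(F)}g_{\ba(e)}[\alpha(\ba(e),e)]=\Lambda\Bigl(\prod_{e\in E(F)}W\bigl((x^{\varphi(e(S))}_{e(S)})_{S\in\cQ}\bigr)\Bigr).
\]
So the last product has positive integral for some $t$. For this $t$, the variables $x_X^{\varphi(X)}$, with $X\subseteq[m]$, have an absolutely continuous joint law. Hence $\HH(m,W)$ contains $F$ with positive probability, and $F$ is not a copy of a member of $\cF$.
\end{proof}

It remains to bound the degrees. Fix $\sS'$ and a tame coloring $\bb$ of $\sS'\cap\cQ$, and let $\cB$ be the set of its colors. An extension $\ba$ of $\bb$ is \emph{fresh} if it gives the sets in $\cQ\setminus\sS'$ distinct colors outside $\cB$. Fresh extensions are tame, and the other extensions have proportion at most $4^k/s$.

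Let $\ba$ be fresh, fix $t$, and condition on the $\xi$-variables with colors in $\cB$. They determine $(x^{a_S}_{S^\circ})_{S\in\sS'\cap\cQ}$, whose law is absolutely continuous. The remaining arguments of $W$ are still independent and uniform. As $W$ is $(d,\sS)$-dense, the conditional expectation of $h_{\ba}$ is at least $d$. Let $\theta_{\cB}$ consist of the $\theta_\gamma$ whose labels involve only colors in $\cB$. Apply Lemma~\ref{lem:rep}(ii) to the subsets of $\alpha(\ba,[k])$ that involve only these colors. This gives
\[
\E(g_{\ba}(\theta)\mid\theta_{\cB})\ge d\qquad\text{almost surely}.
\]

Let $X$ be the average of $g_{\ba}(\theta)$ over all fresh $\ba$, and put $N=\lfloor s/2^k\rfloor-1$. We follow Hoeffding's argument for $U$-statistics~\cite{Hoe}. By symmetry, $X$ is the mean of $\frac1N\sum_{i=1}^Ng_{\ba_i}(\theta)$ over all $N$-tuples of fresh extensions with pairwise disjoint sets of new colors. For each such tuple, the summands are independent given $\theta_{\cB}$. Jensen's inequality and Hoeffding's lemma give $\E\exp(\tau(d-X))\le\exp(\tau^2/(8N))$ for $\tau>0$. Therefore
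\[
\PP(X\le d-\eps/2)\le\exp(-\eps^2N/2).
\]
There are at most $k!\,s^{2^k}$ pairs $(\sS',\bb)$. For large $s$, with positive probability all of them satisfy $d(\sP\mid\bb)\ge d-\eps/2-4^k/s\ge d-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(i)]
Each $(j+2)$-set of $\sS$ is the union of two members of $\cA$. So $\sS$ has at most one $(j+2)$-set, and hence no larger set. In a coloring of $\sS'\cap\cQ$, colors can thus be repeated only on the copy of $\cA$, and every such coloring is tame. The result follows from Theorem~\ref{thm:meas} and Lemma~\ref{lem:tame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Injective colorings are tame, so Theorem~\ref{thm:meas} and Lemma~\ref{lem:tame} show that the lower limit is at least $\pi_{\sS}(\cF)$. Conversely, suppose that for infinitely many $s$ some palette with $s$ colors on each level avoids $\cF$ and has $\delta^*_{\sS}\ge d$. Its step function satisfies the hypothesis of Lemma~\ref{lem:lower} with $\mu=4^k/s$. Hence $\pi_{\sS}(\cF)\ge d$.
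\end{proof}

\section{Densities that palettes do not determine}\label{sec:fail}

In this section we prove Theorem~\ref{thm:dichotomy}(ii). Put $\ell=j+1$. The family $\cA$ is a proper subfamily of $\binom{[k]}\ell$ and is not a co-sunflower. Hence two pairs of members of $\cA$ that share a member have different unions. So there are distinct $A_0,B_0,C_0\in\cA$ and an element
\begin{equation}\label{eq:private}
u\in A_0\setminus(B_0\cup C_0).
\end{equation}
In particular, $k\ge\ell+2$.

\subsection{An ordering lemma}
A total preorder $\preceq$ on $\binom\R\ell$ is \emph{invariant} if the truth of $S\preceq S'$ depends only on the order type of the pair $(S,S')$. It is \emph{nontrivial} if $S\prec S'$ for some pair. There are at most $16^\ell$ order types of pairs, and hence at most $2^{16^\ell}$ invariant preorders.

\begin{lemma}\label{lem:order}
For every nontrivial invariant total preorder, there are a copy $\cA'$ of $\cA$ on $[k]$, sets $A,B,C\in\cA'$ and a set $Z\in\binom{[k]}\ell\setminus\cA'$ such that $A\prec B\prec C$ and $B\preceq Z$.
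\end{lemma}

\begin{proof}
We first find $i\in[\ell]$ and a sign $\zeta$ such that
\begin{equation}\label{eq:dominant}
\zeta s_i<\zeta s'_i\quad\Longrightarrow\quad S\prec S',
\end{equation}
where $s_1<\dots<s_\ell$ and $s'_1<\dots<s'_\ell$ are the elements of $S$ and $S'$. Fishburn and Graham~\cite{FG} proved that, for large $N$, every linear order on $[N]^\ell$ is lexicographic on some product of $\ell$ two-element sets, up to permuting and reversing the coordinates. Break the ties of $\preceq$ lexicographically, and apply their theorem to the transversals of $\ell$ consecutive blocks of size $N$. By invariance, we obtain $i$ and $\zeta$ such that $\zeta s_i<\zeta s'_i$ implies $S\preceq S'$, provided that $\max(s_p,s'_p)<\min(s_{p+1},s'_{p+1})$ for all $p<\ell$. Moving linearly from $S$ to $S'$ in small steps removes this proviso. If two sets with $s_i\neq s'_i$ were equivalent, then all $\ell$-subsets of the open interval between $s_i$ and $s'_i$ would be equivalent, and $\preceq$ would be trivial. This proves~\eqref{eq:dominant}. Reflecting $\R$ if necessary, assume $\zeta=1$.

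Call $L\subseteq[k]$ \emph{splitting} if there are $v\notin L$ and $A,B,C\in\cA$ with
\[
|A\cap L|\ge i,\qquad |B\cap L|=i-1,\quad v\in B,\qquad |C\cap(L\cup\{v\})|<i.
\]
It suffices to find a splitting $L$ and an $\ell$-set $Z\notin\cA$ with $|Z\cap L|<i$. Indeed, reorder $[k]$ by listing $L$, then $v$, then the set $L^*$ of remaining elements. The $i$-th elements of $A,B,C$ lie in $L,\{v\},L^*$, respectively, so $A\prec B\prec C$. If the $i$-th element of $Z$ lies in $L^*$, then $B\prec Z$. Otherwise it is $v$. In that case, order $L$ and $L^*$ internally so that $Z$ is $\preceq$-maximal among the $\ell$-subsets of $[k]$ with $i$-th element $v$. Then $B\preceq Z$.

Suppose, for a contradiction, that
\begin{equation}\label{eq:closed}
\text{if $L$ is splitting, then every $\ell$-set $S$ with $|S\cap L|<i$ belongs to $\cA$.}
\end{equation}

\smallskip\noindent\textbf{Case 1: $i=1$.}
A singleton is splitting if it lies in one member of $\cA$ and misses two others. By~\eqref{eq:private} and~\eqref{eq:closed}, all $\ell$-sets missing $u$ belong to $\cA$. Among the $\ell$-sets containing $u$, some belong to $\cA$ and some do not. Exchanging one element at a time, we find $A\in\cA$ and $Z\notin\cA$ that contain $u$ and satisfy $|A\cup Z|=\ell+1$. Choose $w\notin A\cup Z$. Some $\ell$-set missing $u$ contains $w$, and another one misses $w$, as does $A$. So $\{w\}$ is splitting, and $Z$ contradicts~\eqref{eq:closed}.

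\smallskip\noindent\textbf{Case 2: $i\ge2$.}
Pair the elements of $B_0\setminus C_0$ with those of $C_0\setminus B_0$. List these pairs and the elements of $B_0\cap C_0$ as $\ell$ blocks, with a pair in position $i$. Extend this to an order of $[k]\setminus\{u\}$, and insert $u$ so that it is the $i$-th element of $A_0$. Now $A_0,B_0,C_0$ have distinct $i$-th elements, and the predecessors of the middle one form a splitting set.

Fix an $\ell$-set $Z\notin\cA$, and choose a splitting $L$ with $|Z\cap L|$ minimal. By~\eqref{eq:closed}, $|Z\cap L|\ge i$. The definition of splitting gives $k-|L|\ge\ell-i+2$. So we may choose $z\in Z\cap L$, $w\notin Z\cup L$, and an $\ell$-set $B$ that misses $z$ and $w$ and has $|B\cap L|=i-1$. Take $x\in B\cap L$ and $v\in B\setminus L$, and put
\[
A=(B\setminus\{v\})\cup\{w\},\qquad C=(B\setminus\{x\})\cup\{z\}.
\]
Each of $A,B,C$ has $i-1$ elements in $L$, and so belongs to $\cA$. Together with $v$, they show that $(L\setminus\{z\})\cup\{w\}$ is splitting. This contradicts minimality.
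\end{proof}

\subsection{The construction}
We define a measurable palette of nearly full degree that forbids certain configurations of nearby points. Ramsey theory then shows that repeated colors force these configurations. Obstructions in a similar spirit were used by Austin and Tao~\cite{AT} against the local repair of hypergraphs.

Let $s=2^{16^k}$ and $\kappa=s^{-2^k}$. Fix disjoint color sets of size $s$ on the levels $\ell,\dots,k-1$, each with one \emph{default} color. A \emph{structure} is a finite ordered set with a coloring of all its subsets of these sizes. We use the theorem of Ne\v set\v ril and R\"odl~\cite{NR} and of Abramson and Harrington~\cite{AH}. It says that, for all structures $K,M$ and every $p$, there is a structure $N$ such that every $p$-coloring of the induced copies of $K$ in $N$ is constant inside some induced copy of $M$.

A pattern is \emph{special} if the members of some copy of $\cA$ share a color and there are no other coincidences of colors. For a structure $M$, let $F(M)$ be the $k$-graph whose edges are the $k$-sets with a special pattern.

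\begin{lemma}\label{lem:palupper}
Every $(k,j)$-palette $\sP$ with $\delta_{\sS}(\sP)>1-\kappa$ colors every $F(M)$.
\end{lemma}

\begin{proof}
Send each of our colors to a uniformly random color of $\sP$ on the same level, independently. In a special pattern, the sets outside some copy of $\sS$ have colors that are used only once. So its image is admissible with probability at least $\delta_{\sS}(\sP)$. There are at most $1/\kappa$ patterns, and hence some map makes all these images admissible.
\end{proof}

Fix $q\ge2$, and regard points of $\T$ as strings of base-$q$ digits. When distinct strings $x_S$ are assigned to $\ell$-sets, let $\nu(S,S')$ be the length of the longest common prefix of $x_S$ and $x_{S'}$. A $k$-set $e$ is \emph{bad} if there are a copy $\cA'$ of $\cA$ on $e$, distinct $A,B,C\in\cA'$, and $Z\in\binom e\ell\setminus\cA'$ such that
\begin{itemize}
\item all $x_S$ with $S\in\cA'$ have the same first digit, and
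\item $\nu(A,C)\ne\nu(B,C)$, and $x_Z$ has equal digits in these two positions.
\end{itemize}
This notion does not depend on the order of $e$. Let $W_q$ be the measurable palette that equals $0$ exactly when the strings on level $\ell$ are distinct and $[k]$ is bad.

\begin{lemma}\label{lem:Wdense}
With $r=\binom k\ell$, the measurable palette $W_q$ is $(1-2r^4/q,\sS)$-dense.
\end{lemma}

\begin{proof}
Fix distinct strings on a copy $\cA'$ of $\cA$, and choose the others at random. With probability at least $1-r^2/q$, no random string shares its first digit with another string. In that case only the copy $\cA'$ can witness badness. Each of the at most $r^4$ choices of $A,B,C,Z$ for this copy is a witness with probability at most $1/q$.
\end{proof}

\begin{lemma}\label{lem:Wavoid}
There is a structure $M$ such that $W_q$ avoids $F(M)$.
\end{lemma}

\begin{proof}
Suppose not. Then every structure $M$ has a \emph{valid assignment}: distinct strings $x_S$ on its $\ell$-sets such that no edge of $F(M)$ is bad. Validity passes to induced substructures.

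The \emph{profile} of a vertex set $X$ records the following data for its $\ell$-subsets, which are named by their positions in $X$:
\begin{itemize}
\item the first digit of each $x_S$;
\item which of the inequalities $\nu(S_1,S_2)\le\nu(S_3,S_4)$ hold;
\item the digit of each $x_S$ in each positive position $\nu(S_1,S_2)$.
\end{itemize}
There are finitely many profiles on at most $4\ell$ vertices. Apply the Ramsey theorem once for each isomorphism type of such a size. It follows that every structure has a valid assignment in which the profile of each set of at most $4\ell$ vertices is a function of its isomorphism type. There are finitely many such functions, and any finitely many structures embed in a common one. Hence one function works for all structures. We fix it, call it the \emph{rule}, and use only valid assignments that obey it.

Given a structure $M$, add for every color $c$ of level $\ell$ a block $R_c$ of $\ell$ consecutive new vertices, lying before or after all of $M$. The arrangement of these blocks is the same for all $M$, and their sides will be chosen below. Give $R_c$ the color $c$, and give all other new sets default colors. For an $\ell$-set $S\subseteq M$ of color $c$, put
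\[
\lambda(S)=\nu(S,R_c).
\]
Sets of the same color have the same first digit, so $\lambda(S)\ge1$. By the rule, the truth of $\lambda(S)\le\lambda(S')$ depends only on the structure induced on $S\cup S'$ and the positions of $S$ and $S'$ in it.

\begin{claim}\label{cl:mixed}
The truth of $\lambda(S)\le\lambda(S')$ depends only on the order type of $(S,S')$ and the colors of $S$ and $S'$.
\end{claim}

\begin{proof}
Otherwise there are two structures on $S\cup S'$ that differ only in the color of one set $X\ne S,S'$, such that the inequality holds in the first and fails in the second. As $|X|\ge\ell$, the set $X$ contains some $v\in S\setminus S'$ and some $v'\in S'\setminus S$. Replace $v$ by adjacent twins $v_1,v_2$ and $v'$ by adjacent twins $v'_1,v'_2$. This gives sets $S_1,S_2,S'_1,S'_2$. Color $S_p\cup S'_{p'}$ as the first structure if $p=p'$, and as the second otherwise. These colorings are consistent, because the two structures agree on all sets not containing both $v$ and $v'$. Color the remaining sets arbitrarily. Then
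\[
\lambda(S_1)\le\lambda(S'_1)<\lambda(S_2)\le\lambda(S'_2)<\lambda(S_1),
\]
which is impossible.
\end{proof}

Comparing $\lambda$ on sets of one color $c$ therefore defines an invariant total preorder $\preceq_c$. We can choose the side of $R_c$ so that $\preceq_c$ is nontrivial. To see this, take consecutive blocks $S_1,\dots,S_{q+1}$ of color $c$, with default colors on all other sets. If both sides gave trivial preorders, then $\nu(S_f,S_g)=\nu(S_f,S_h)=\nu(S_g,S_h)$ for all $f<g<h$. The $q+1$ strings would then have pairwise different digits in one position, which is impossible.

By the choice of $s$, two distinct colors $a,b$ have the same preorder $\preceq$. Let $\cA',A,B,C,Z$ be given by Lemma~\ref{lem:order}. After exchanging $a$ and $b$ if necessary,
\begin{equation}\label{eq:cross}
\lambda(B)\le\lambda(Z)\quad\text{when $B$ has color $a$ and $Z$ has color $b$.}
\end{equation}
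Indeed, suppose that this fails for both choices. Take $Z'\subseteq\R$ such that $(Z,Z')$ has the order type of $(B,Z)$. Color $B$ and $Z'$ with $a$, and $Z$ with $b$. By Claim~\ref{cl:mixed}, $\lambda(B)>\lambda(Z)>\lambda(Z')$, contrary to $B\preceq Z\preceq Z'$.

Now let $M$ be the structure on $[k]$ given by a special pattern in which $\cA'$ has color $a$ and $Z$ has color $b$. The strings on $\cA'$ share their first digit. Since $\lambda(A)<\lambda(B)<\lambda(C)$, we have
\[
\nu(A,C)=\lambda(A)<\lambda(B)=\nu(B,C).
\]
The structures on $A\cup R_a\cup R_b$ and $B\cup R_a\cup R_b$ are isomorphic. So, by the rule, $x_{R_b}$ has equal digits in positions $\lambda(A)$ and $\lambda(B)$. By~\eqref{eq:cross}, the string $x_Z$ agrees with $x_{R_b}$ in both positions. Thus the edge $[k]$ of $F(M)$ is bad, contradicting validity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(ii)]
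Choose $q\ge2$ with $2r^4/q\le\eps$, and let $F=F(M)$ be given by Lemma~\ref{lem:Wavoid}. Theorem~\ref{thm:meas} and Lemma~\ref{lem:Wdense} give $\pi_{\sS}(F)\ge1-\eps$. Lemma~\ref{lem:palupper} gives $\pi^{\pal}_{\sS}(F)\le1-\kappa$.
\end{proof}

\section{Concluding remarks}

For $j=k-2$, Lin, Sun, Wang and Zhou~\cite{LSWZ} obtain exact densities by combining their palette theorem with a homomorphism criterion for separating two palettes. Theorem~\ref{thm:levels} provides the first ingredient for every $j$. For the second, a natural notion of homomorphism would allow the new color of a set to depend on the old colors of all its subsets.

\begin{problem}
Characterize the pairs of $(k,j)$-palettes $\sP,\sP'$ for which every $\sP$-colorable $k$-graph is $\sP'$-colorable.
\end{problem}

We made no attempt to optimize the constant $\kappa$ in Theorem~\ref{thm:dichotomy}(ii).

\begin{problem}
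Suppose that $\cA$ is not a co-sunflower. How large can $\pi_{\sS}(F)-\pi^{\pal}_{\sS}(F)$ be for a single $k$-graph $F$? Can $\pi^{\pal}_{\sS}(F)$ vanish while $\pi_{\sS}(F)>0$?
\end{problem}

\end{document}
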